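\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[Almost monotonicity by the maximum principle]
{A maximum principle proof of the almost monotonicity theorem on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The almost monotonicity theorem of Caffarelli-Jerison-Kenig is a basic tool for two-phase free boundary problems. Teixeira and Zhang extended it to the Laplace-Beltrami operator. We give a short proof of their theorem, whose main step is one application of the second derivative test to a function of two points. No eigenvalue estimate or symmetrization is used. The Friedland-Hayman inequality, on which the earlier proofs rest, follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

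Two nonnegative subharmonic functions with disjoint positivity sets cannot both grow quickly away from a common zero. The classical expression of this fact is the formula of Alt-Caffarelli-Friedman \cite{acf}:

\bigskip

\noindent{\bf Theorem A }\emph{[Alt-Caffarelli-Friedman] If $u_1,u_2\ge 0$ are continuous and subharmonic in $B_1\subset\mathbb R^n$, vanish at $0$, and satisfy $u_1u_2=0$, then
$$
\phi(r)=\frac{A_1(r)A_2(r)}{r^4},\qquad\mbox{where}\quad A_i(r)=\int_{B_r}\frac{|\nabla u_i|^2}{|x|^{n-2}}dx,
$$
is nondecreasing on $(0,1)$.}

\bigskip

For equations with a bounded right hand side, Caffarelli-Jerison-Kenig \cite{cjk} showed that $\phi$ still stays bounded:

\bigskip

\noindent{\bf Theorem B }\emph{[Caffarelli-Jerison-Kenig] If $u_1,u_2\ge 0$ are continuous in $B_1\subset \mathbb R^n$, with $\Delta u_i\ge -1$ and $u_1u_2=0$, then
$$
\phi(r)\le C(n)\big(1+A_1(1)+A_2(1)\big)^2,\qquad 0<r\le 1.
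$$}

Teixeira and Zhang \cite{tz} carried both theorems over to Riemannian manifolds. Theorem B was also extended to variable coefficients by Matevosyan-Petrosyan \cite{mp}, and to Sobolev functions and several phases by Velichkov \cite{vel}. Recently Hosle \cite{hosle} obtained related formulas for subharmonic functions on surfaces of nonnegative curvature.

The proofs of Theorem B and its extensions that we know of follow the plan of \cite{cjk}. One differentiates $\phi$ and applies the Friedland-Hayman inequality \cite{fh}, a sharp bound for the first eigenvalues of two disjoint subsets of the sphere. A separate argument shows that one energy decays by a fixed factor when the other decays slowly. A combinatorial iteration then joins the two estimates. For $n\ge3$ the Friedland-Hayman inequality is itself a substantial theorem; see \cite{bj,salato} for proofs and history. In this article we prove the main theorem of \cite{tz} by a shorter route, which does not pass through that inequality.

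Let $(M,g)$ be a Riemannian manifold of dimension $n\ge2$ with distance $d$. Let $B_1(p)$ be a geodesic ball, that is, the diffeomorphic image under $\exp_p$ of the unit ball of $T_pM$. Assume that the curvature tensor satisfies
\begin{equation}\label{curv}
|R_m|\le\Lambda\quad\mbox{in } B_1(p).
\end{equation}
From now on
$$
A_i(r)=\int_{B_r(p)}\frac{|\nabla_gu_i|^2}{d(x,p)^{n-2}}dV_g,\qquad \phi(r)=\frac{A_1(r)A_2(r)}{r^4}.
$$

\begin{thm}\label{main}
There are constants $\delta,C>0$, depending only on $n$ and $\Lambda$, with the following property. If $u_1,u_2\in C^0(B_1(p))$ are nonnegative, $u_1u_2=0$, and $\Delta_gu_i\ge-1$ as distributions, then $u_i\in H^1_{loc}(B_1(p))$, $A_i(\delta)<\infty$, and
\begin{equation}\label{tworadii}
\phi(r)\le C\big(\phi(R)+A_1(R)+A_2(R)\big),\qquad 0<r\le R\le\delta.
\end{equation}
In particular,
\begin{equation}\label{tzbound}
\phi(r)\le C\big(1+A_1(\delta)+A_2(\delta)\big)^2,\qquad 0<r\le\delta.
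\end{equation}
\end{thm}

The $H^1_{loc}$ regularity and (\ref{tzbound}) make up Theorem 1.1 of \cite{tz}, where a bound on $\nabla_gR_m$ is also assumed. The exact monotonicity formula for subharmonic functions, Theorem 1.2 of \cite{tz}, is a separate statement which we do not reprove.

Our meaning of ``geodesic ball'' is implicit in the use of normal coordinates in \cite{tz}, and some such condition is necessary. On the flat cylinder $\mathbb R^{n-1}\times(\mathbb R/\epsilon\mathbb Z)$ the functions $\epsilon^{-1/2}x_1^{\pm}$ have $A_i(1)\le C(n)$, while $\phi(r)=c(n)\epsilon^{-2}$ for $r<\epsilon/2$.

The idea of the proof is to estimate the values of $u_1$ and $u_2$ before their energies. The maximum principle gives a bound of the form
$$
v_1^+(x)\,v_2^+(y)\le C\,d(x,y)^2,
$$
where $v_i$ is a multiple of $u_i$ minus a paraboloid. This is Lemma \ref{twopoint}, and it implies that $\sup_{B_r}u_1\cdot\sup_{B_r}u_2=O(r^2)$. What remains is to compare suprema with energies, and for this crude constants are enough.

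Doubling the variables is a well known technique, see Ishii-Lions \cite{il}. The variations of a geodesic used below are those of Andrews-Clutterbuck \cite{ac}, and they correspond to the reflection coupling of Kendall \cite{kendall} and Cranston \cite{cranston}. What is new here, as far as we know, is their application to the product of two phases. Lemma \ref{energy} is a standard estimate, a form of \cite[Remark 1.5]{cjk} and \cite[Lemmas 2.1 and 2.2]{tz}, and we include its proof. The last step uses the principle, already present in \cite{cjk}, that a large phase forces the other one to decay.

Section two contains the proof of Theorem \ref{main}. In section three we deduce the Friedland-Hayman inequality as an application.

\section{Proof of Theorem \ref{main}}

We write $B_r=B_r(p)$ and $\rho=d(\cdot,p)$, and drop the subscript $g$ from $\Delta$, $\nabla$ and $dV$. Constants $C$ depend only on $n$ and $\Lambda$. By (\ref{curv}) we have $\mathrm{Ric}\ge-\kappa$ in $B_1$, with $\kappa=(n-1)\Lambda$. The Rauch and Hessian comparison theorems (see \cite{petersen}) allow us to fix $\delta=\delta(n,\Lambda)\le\frac14$ such that $\kappa\delta^2\le1$ and, in normal coordinates on $\overline{B_\delta}$,
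\begin{equation}\label{geom}
\frac12 I\le (g_{jk})\le 2I,\qquad \Big|\Delta\rho-\frac{n-1}{\rho}\Big|\le1\quad(\rho>0).
\end{equation}

We use two textbook estimates, each about a single function. Both need only the first part of (\ref{geom}). Let $2r\le\delta$, let $u\in H^1(B_{2r})$, and let $\bar u$ be the average of $u$ on $B_{2r}$. The Poincar\'e inequality states that
\begin{equation}\label{poincare}
\frac1{|B_{2r}|}\int_{B_{2r}}(u-\bar u)^2dV\le Cr^{2-n}\int_{B_{2r}}|\nabla u|^2dV .
\end{equation}
The mean value inequality for subsolutions (\cite[Theorem 4.1]{hanlin} with exponent $1$, rescaled) states that
\begin{equation}\label{mean}
\sup_{B_r}u\le C(\bar u+r^2)\qquad\mbox{if }u\ge0\mbox{ and }\Delta u\ge-1 .
\end{equation}

Put
$$
m_i(r)=r^2+\sup_{B_r}u_i,\qquad m(r)=m_1(r)+m_2(r).
$$
The two quantities to be compared are
$$
P(r)=\frac{m_1(r)m_2(r)}{r^2}\qquad\mbox{and}\qquad
\Phi(r)=\sqrt{\phi(r)}=\frac{\sqrt{A_1(r)A_2(r)}}{r^2}.
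$$
The first two lemmas are routine preparations.

\begin{lem}\label{smooth}
For $s<1$ and $\epsilon>0$ there are smooth functions $u_i^\epsilon\ge0$ such that $|u_i^\epsilon-u_i|<\epsilon$ and $\Delta u_i^\epsilon\ge-2$ on $\overline{B_s}$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{smooth}:} Fix $s'\in(s,1)$ and let $H_t(x,y)$ be the Dirichlet heat kernel of $B_{s'}$. Take $\chi\in C_0^\infty(B_{s'})$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_s}$. The functions $f_t(x)=\int H_t(x,\cdot)\chi u_i\,dV$ are smooth and nonnegative, and they tend to $u_i$ uniformly on $\overline{B_s}$ as $t\to0$. We have $\Delta_xH_t=\Delta_yH_t$, and $H_t$ and $\nabla_yH_t$ tend to $0$ locally uniformly off the diagonal. Hence, uniformly for $x\in\overline{B_s}$,
$$
\Delta f_t(x)=\int u_i\,\Delta\big(\chi H_t(x,\cdot)\big)dV+o(1)\ge-\int\chi H_t(x,\cdot)dV+o(1).
$$
The last integral is at most $1$, so we can take $u_i^\epsilon=f_t$ with $t$ small. $\Box$

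\begin{lem}\label{energy}
We have $u_i\in H^1_{loc}(B_1)$, and $\sqrt{A_i(r)}\le Cm_i(2r)$ for $2r\le\delta$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{energy}:} Let $\delta<s<1$. The function $v=u_i^\epsilon$ satisfies
\begin{equation}\label{square}
2|\nabla v|^2\le\Delta(v^2)+4v\quad\mbox{in }B_s.
\end{equation}
Integrating against cut-off functions shows that the $u_i^\epsilon$ are bounded in $H^1_{loc}(B_s)$ as $\epsilon\to0$. So $u_i$ belongs to this space and is their weak limit. As $s$ is arbitrary, $u_i\in H^1_{loc}(B_1)$.

Let $G=\int_\rho^{2r}t^{1-n}e^t\,dt$. Then $G\ge2^{1-n}\rho^{2-n}$ in $B_r$, and $\int_{B_{2r}}G\,dV\le Cr^2$. By (\ref{geom}),
$$
\Delta G=-\rho^{1-n}e^\rho\Big(\Delta\rho-\frac{n-1}\rho+1\Big)\le0\quad\mbox{in }B_{2r}\setminus\{p\}.
$$
Apply Green's formula to $G$ and $v^2$ on $B_{2r}\setminus B_\eta$ and let $\eta\to0$. The inner boundary contributes $-\int_{\partial B_\eta}v^2|\nabla G|\,dS+o(1)$, so
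$$
\int_{B_{2r}}G\,\Delta(v^2)\,dV\le\int_{\partial B_{2r}}v^2|\nabla G|\,dS\le C\sup_{B_{2r}}v^2 .
$$
Together with (\ref{square}) this gives $\int_{B_r}|\nabla v|^2\rho^{2-n}dV\le C(r^2+\sup_{B_{2r}}v)^2$. Now let $\epsilon\to0$ and use weak lower semicontinuity. $\Box$

\medskip

The next lemma is the heart of the proof.

\begin{lem}\label{twopoint}
Let $R\le\delta$ and $K\ge0$. Let $v_1,v_2\in C^2(\overline{B_R})$ satisfy $v_i\le1$ and $\Delta v_i\ge-K$. Suppose that $\{v_1\ge0\}$ and $\{v_2\ge0\}$ are disjoint and do not meet $\partial B_R$. Then
$$
v_1^+(x)\,v_2^+(y)\le e^2(K+\kappa)\,d(x,y)^2\qquad\mbox{for all }x,y\in B_R.
$$
\end{lem}

\noindent{\bf Proof of Lemma \ref{twopoint}:} We may assume that both sets $\{v_i>0\}$ are nonempty. On their product define
$$
Z(x,y)=w_1(x)+w_2(y)-2\log d(x,y),\qquad w_i=\log v_i+v_i.
$$
There $d(x,y)$ is bounded away from zero, and $Z\to-\infty$ at the boundary. So $Z$ attains its maximum at some $(x_1,x_2)$. Put
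$$
a=v_1(x_1),\qquad b=v_2(x_2),\qquad \ell=d(x_1,x_2).
$$
Since $v_1(x)v_2(y)/d(x,y)^2\le e^{Z(x,y)}\le e^2ab/\ell^2$, it suffices to prove that $ab\le(K+\kappa)\ell^2$.

Moving one point at a time and using that $d$ is $1$-Lipschitz in each variable, we get
\begin{equation}\label{first}
|\nabla w_i(x_i)|\le\frac2\ell,\qquad i=1,2.
\end{equation}

Next we move both points. As $R\le\frac14$, there is a minimizing geodesic $\gamma:[0,\ell]\to B_1$ from $x_1$ to $x_2$. Let $e_1,\dots,e_n$ be a parallel orthonormal frame along $\gamma$ with $e_n=\gamma'$. For small $|t|$, consider the curves $s\mapsto\exp_{\gamma(s)}(te_k(s))$ if $k<n$, and the geodesic segment $\gamma|_{[t,\ell-t]}$ if $k=n$. Call their lengths $\ell_k(t)$. Then $\ell_n(t)=\ell-2t$, and the variation formulas for arc length give
$$
\ell_k'(0)=0\quad(k<n),\qquad\sum_{k<n}\ell_k''(0)=-\int_0^\ell\mathrm{Ric}(\gamma',\gamma')\,ds\le\kappa\ell .
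$$
The endpoints $x_1(t),x_2(t)$ of the $k$-th curve move along geodesics with initial velocities $\pm e_k$, and their distance is at most $\ell_k(t)$. Hence
$$
w_1(x_1(t))+w_2(x_2(t))-2\log\ell_k(t)
$$
has a maximum at $t=0$. Summing the second derivatives over $k$ we obtain
\begin{equation}\label{second}
\Delta w_1(x_1)+\Delta w_2(x_2)\le2\kappa-\frac8{\ell^2}.
\end{equation}

On the other hand $(1+v)^{-2}\le1-\frac v2$ for $0\le v\le1$. So at $x_i$, by (\ref{first}),
$$
\Delta w_i=\frac{1+v_i}{v_i}\,\Delta v_i-\frac{|\nabla w_i|^2}{(1+v_i)^2}
\ge-\frac{2K}{v_i}-\frac4{\ell^2}+\frac{2v_i}{\ell^2}.
$$
When we insert this in (\ref{second}), the terms $8/\ell^2$ cancel and leave
$$
\frac{a+b}{\ell^2}\le K\Big(\frac1a+\frac1b\Big)+\kappa\le(K+\kappa)\frac{a+b}{ab},
$$
where we used $a,b\le1$. Thus $ab\le(K+\kappa)\ell^2$. $\Box$

\medskip

The next two lemmas use the elementary inequality
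\begin{equation}\label{elem}
ab\le(a-c)^+(b-c)^++c(a+b),\qquad a,b,c\ge0 .
\end{equation}

\begin{lem}\label{supmon}
$P(r)\le CP(R)$ for $0<r\le R\le\delta$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{supmon}:} With $u_i^\epsilon$ from Lemma \ref{smooth}, set
$$
v_i=\frac{u_i^\epsilon-\epsilon}{m_i(R)}-\frac{\rho^2}{R^2}\quad\mbox{on }\overline{B_R}.
$$
Since $u_i^\epsilon-\epsilon<u_i\le m_i(R)$, we have $v_i<1$ everywhere, and $v_i<0$ on $\partial B_R$ and on $\{u_i=0\}$. In particular the sets $\{v_i\ge0\}$ are disjoint. From $m_i(R)\ge R^2$ and (\ref{geom}) we get $\Delta v_i\ge-(2n+3)R^{-2}$, and we also have $\kappa\le R^{-2}$. With $\theta=r^2/R^2$, Lemma \ref{twopoint} therefore gives
$$
\sup_{B_r}v_1^+\cdot\sup_{B_r}v_2^+\le C\theta .
$$
Let $q_i=m_i(r)/m_i(R)\le1$. Then $\sup_{B_r}v_i\ge q_i-2\theta-2\epsilon/m_i(R)$. Letting $\epsilon\to0$ we find $(q_1-2\theta)^+(q_2-2\theta)^+\le C\theta$. By (\ref{elem}), $q_1q_2\le(C+4)\theta$, which is the assertion. $\Box$

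\medskip

Lemmas \ref{energy} and \ref{supmon} already bound $\phi(r)$, for $r\le\delta/2$, in terms of the suprema of $u_1$ and $u_2$ on $B_\delta$. To have only energies on the right hand side we need a comparison in the other direction.

\begin{lem}\label{reverse}
$P(r)\le C\big(\Phi(2r)+m(r)\big)$ for $2r\le\delta$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{reverse}:} Let $\bar u_i$ be the average of $u_i$ on $B_{2r}$. Since $u_1u_2=0$, the Cauchy-Schwarz inequality and (\ref{poincare}) give
$$
\bar u_1\bar u_2=-\frac1{|B_{2r}|}\int_{B_{2r}}(u_1-\bar u_1)(u_2-\bar u_2)\,dV\le C\sqrt{A_1(2r)A_2(2r)}.
$$
By (\ref{mean}), $(m_i(r)-Cr^2)^+\le C\bar u_i$. So (\ref{elem}) yields $m_1(r)m_2(r)\le C\bar u_1\bar u_2+Cr^2m(r)$, and we divide by $r^2$. $\Box$

\medskip

\noindent{\bf Completion of the proof of Theorem \ref{main}:} Fix $R\le\delta$. The $A_i(R)$ are finite by Lemma \ref{energy}. Let $E=\max_i\sqrt{A_i(R)}$, and let $s\le r\le R/4$. We estimate one factor of $\Phi(r)$ by $E$ and the other by Lemma \ref{energy}, and both factors of $\Phi(s)$ by Lemma \ref{energy}. With Lemma \ref{supmon} this gives
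$$
\Phi(r)\le CE\,\frac{\min_i m_i(2r)}{r^2}\le CE\,\frac{P(2r)}{m(2r)},\qquad
\Phi(s)\le CP(2s)\le CP(2r).
$$
By Lemma \ref{reverse} there is then $C_0=C_0(n,\Lambda)$ such that
\begin{align}
\Phi(r)&\le\frac{C_0E}{m(2r)}\,\Phi(4r)+C_0E,\label{large}\\
\Phi(s)&\le C_0\big(\Phi(4r)+m(2r)\big)\qquad\mbox{for all }s\le r.\label{small}
\end{align}

Put $r_k=4^{-k}R$ and $S=\Phi(R)+2C_0E$. Let $N$ be the first $k\ge1$ with $m(2r_k)<2C_0E$, or $N=\infty$ if there is none. For $1\le k<N$, (\ref{large}) gives $\Phi(r_k)\le\frac12\Phi(r_{k-1})+\frac12S$. Hence $\Phi(r_k)\le S$ for $0\le k<N$. Since the $A_i$ are nondecreasing, $\Phi\le16S$ on $[r_{k+1},r_k]$ for these $k$. If $N$ is finite, (\ref{small}) with $r=r_N$ gives $\Phi\le2C_0S$ on the remaining interval $(0,r_N]$.

Thus $\Phi\le CS$ on $(0,R]$, and squaring gives (\ref{tworadii}). Taking $R=\delta$, which depends only on $n$ and $\Lambda$, we obtain (\ref{tzbound}). $\Box$

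\section{The Friedland-Hayman inequality}

For a nonempty open set $\Gamma\subset\mathbb S^{n-1}$ with first Dirichlet eigenvalue $\lambda$, let $\alpha(\Gamma)$ be the nonnegative root of $\alpha(\alpha+n-2)=\lambda$.

\begin{thm}[Friedland-Hayman \cite{fh}]\label{fhthm}
If $\Gamma_1,\Gamma_2\subset\mathbb S^{n-1}$ are nonempty, open and disjoint, then $\alpha(\Gamma_1)+\alpha(\Gamma_2)\ge2$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{fhthm}:} By exhaustion from inside we may assume that the $\Gamma_i$ have smooth boundary. Let $\alpha_i=\alpha(\Gamma_i)>0$, and let $f_i\ge0$ be a first eigenfunction of $\Gamma_i$ with maximum $1$, extended by zero. The functions $u_i(x)=|x|^{\alpha_i}f_i(x/|x|)$ are continuous and nonnegative on $\mathbb R^n$ and harmonic where positive, so they are subharmonic. Their product vanishes. By Lemma \ref{supmon}, $r^{\alpha_1+\alpha_2-2}\le P(r)$ stays bounded as $r\to0$, which forces $\alpha_1+\alpha_2\ge2$. $\Box$

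\begin{thebibliography}{99}

\bibitem{acf} H. W. Alt, L. A. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries. Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{ac} B. Andrews, J. Clutterbuck, Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue. Anal. PDE 6 (2013), 1013--1024.

\bibitem{bj} T. Beck, D. Jerison, The Friedland-Hayman inequality and Caffarelli's contraction theorem. arXiv:2102.00571.

\bibitem{cjk} L. A. Caffarelli, D. Jerison, C. E. Kenig, Some new monotonicity theorems with applications to free boundary problems. Ann. of Math. (2) 155 (2002), 369--404.

\bibitem{cranston} M. Cranston, Gradient estimates on manifolds using coupling. J. Funct. Anal. 99 (1991), 110--124.

\bibitem{fh} S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions. Comment. Math. Helv. 51 (1976), 133--161.

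\bibitem{hanlin} Q. Han, F. Lin, Elliptic partial differential equations, second edition. Courant Lecture Notes 1, Amer. Math. Soc., 2011.

\bibitem{hosle} J. Hosle, Monotonicity formulas in positively curved settings with applications to two-phase free boundary problems. arXiv:2609.05107.

\bibitem{il} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. J. Differential Equations 83 (1990), 26--78.

\bibitem{kendall} W. S. Kendall, Nonnegative Ricci curvature and the Brownian coupling property. Stochastics 19 (1986), 111--129.

\bibitem{mp} N. Matevosyan, A. Petrosyan, Almost monotonicity formulas for elliptic and parabolic operators with variable coefficients. Comm. Pure Appl. Math. 64 (2011), 271--311.

\bibitem{petersen} P. Petersen, Riemannian geometry, third edition. Graduate Texts in Mathematics 171, Springer, 2016.

\bibitem{salato} E. Salato, A self-contained proof of the Alt-Caffarelli-Friedman monotonicity formula. arXiv:2506.13473.

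\bibitem{tz} E. V. Teixeira, L. Zhang, Monotonicity theorems for Laplace Beltrami operator on Riemannian manifolds. Adv. Math. 226 (2011), 1259--1284. arXiv:0812.0229.

\bibitem{vel} B. Velichkov, A note on the monotonicity formula of Caffarelli-Jerison-Kenig. Rend. Lincei Mat. Appl. 25 (2014), 165--189.

\end{thebibliography}

\end{document}
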